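\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1.\ }}{\hfill$\Box$\medskip}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Permutations Which Avoid $T_m$, Matrix Continued Fractions, and Chebyshev Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_m$ be the set of permutations of length $m$ which end with $m,m-1$, so that $T_3=\{132\}$ and $T_4=\{1243,2143\}$.
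Egge and Mansour counted $T_4$-avoiding permutations by their increasing subsequences, using continued fractions and Chebyshev polynomials.
We extend their results to every $m$.
The continued fraction becomes a matrix continued fraction, and the quotient of Chebyshev polynomials becomes a quotient of determinants whose entries are symmetric group characters times Chebyshev polynomials.
This quotient counts the $T_m$-avoiding permutations which avoid $12\ldots k$, and also those which avoid $213\ldots k$, proving a conjecture of Reifegerste.
We also solve Egge and Mansour's problem of counting $T_4$-avoiding permutations with exactly $r$ occurrences of $213\ldots k$.
Finally, we show that prescribing the number of occurrences of any pattern gives an algebraic generating function, which is rational if the pattern avoids 132.
\end{abstract}

\section{Introduction and Notation}

We write $\fS_n$ for the set of permutations of length $n$, and we identify $\pi\in\fS_n$ with its set of {\it dots} $(i,\pi(i))$.
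The {\it type} of a set of dots is the permutation with the same relative order.
An {\it occurrence} of $\sigma$ in $\pi$ is a set of dots of type $\sigma$, and $\pi$ {\it avoids} $\sigma$ if there is none.
Given a set $R$ of patterns, $\fS_n(R)$ consists of the permutations of length $n$ which avoid all of them, and $\fS(R)=\bigcup_{n\ge0}\fS_n(R)$.
In the sum $\sigma\oplus\omega$ a copy of $\omega$ is placed above and to the right of $\sigma$.
In the skew sum $\sigma\ominus\omega$ it is placed below and to the right.
We write $|\pi|$ for the length of $\pi$, $\tau_k(\pi)$ for its number of increasing subsequences of length $k$, and $\lis(\pi)$ for the length of a longest one.
We set $\iota_j=12\ldots j$.
The Chebyshev polynomials of the second kind are given by $U_{-1}=0$, $U_0=1$ and $U_{n+1}(t)=2tU_n(t)-U_{n-1}(t)$.
Their arguments will be
$$t_a=\frac{1-ax}{2\sqrt x}\qquad(a=0,1,2,\ldots).$$

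Br\"and\'en, Claesson and Steingr\'{\i}msson \cite{BCS} expressed the joint distribution of the $\tau_k$ on $\fS(132)$ as a continued fraction.
It is also known \cite{CW,K1,MV1} that
\begin{equation}\label{eq:132}
\sum_{n\ge0}|\fS_n(132,12\ldots k)|x^n=\frac{U_{k-1}(t_0)}{\sqrt x\,U_k(t_0)}.
\end{equation}
Egge and Mansour \cite[Theorems 5.4 and 6.5]{EM} found the corresponding results for $\fS(1243,2143)$, namely
\begin{equation}\label{eq:EMcf}
\sum_{\pi\in\fS(1243,2143)}\prod_{k\ge1}x_k^{\tau_k(\pi)}
=1+\cfrac{x_1}{1-x_1-\cfrac{x_1x_2}{1-x_1x_2-\cfrac{x_1x_2^2x_3}{1-x_1x_2^2x_3-\cdots}}}
\end{equation}
and, for both $\sigma=12\ldots k$ and $\sigma=213\ldots k$,
\begin{equation}\label{eq:EM}
\sum_{n\ge1}|\fS_n(1243,2143,\sigma)|x^n=\frac{\sqrt x\,U_{k-2}(t_1)}{U_{k-1}(t_1)}.
\end{equation}
They also counted the permutations in this class with exactly $r$ occurrences of $12\ldots k$, and those with exactly one occurrence of $213\ldots k$.

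These two classes begin an infinite family.
For $m\ge3$ let $T_m=\{\sigma\oplus21:\sigma\in\fS_{m-2}\}$.
The numbers $|\fS_n(T_m)|$ go back to Barcucci, Del Lungo, Pergola and Pinzani \cite{BDPP}.
Reifegerste \cite{R} answered several of the questions posed in \cite{EM}, characterized $\fS(T_m)$ by means of permutation diagrams, and conjectured \cite[Conjecture 5.2]{R} that
\begin{equation}\label{eq:conj}
|\fS_n(T_m,12\ldots k)|=|\fS_n(T_m,213\ldots k)|\qquad\hbox{for all $m$, $n$ and $k$.}
\end{equation}
We know of no earlier proof of (\ref{eq:conj}).
For general $m$, the only formula for these numbers that we know of is the case $k=3$, which follows from work of Mansour and Vainshtein \cite[Theorem 1.2]{MV3}.

In this paper we treat all $m$ and all $k$.
{\it Throughout, $m\ge3$ is fixed and $e=m-3$.}
We begin by encoding $\fS(T_m)$ with Schr\"oder paths whose vertices are labelled by elements of $\fS_e$.
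This extends (\ref{eq:EMcf}) to a continued fraction of $e!\times e!$ matrices (Theorem \ref{thm:cf}).
Our main result (Theorem \ref{thm:main}) states that for $\sigma=12\ldots k$ and for $\sigma=213\ldots k$,
\begin{equation}\label{eq:intro}
\sum_{n\ge e}|\fS_n(T_m,\sigma)|x^n
=e!\,x^{e-\frac12}\,
\frac{\det\bigl(\chi^\lambda(\rho)\,U_{k_\lambda-\delta_{\rho,(1^e)}}(t_{\fix\rho})\bigr)}
{\det\bigl(\chi^\lambda(\rho)\,U_{k_\lambda}(t_{\fix\rho})\bigr)}.
\end{equation}
Here $\lambda$ and $\rho$ range over the partitions of $e$, the numbers $\chi^\lambda(\rho)$ form the character table of $\fS_e$, $\fix\rho$ is the number of parts of $\rho$ equal to 1, and $k_\lambda=\max(k-\lambda_1,0)$.
Formulas (\ref{eq:132}) and (\ref{eq:EM}) are the two cases in which the determinants are $1\times1$.
Along the way we prove a stronger form of (\ref{eq:conj}), in which $12\ldots k$ and $213\ldots k$ are replaced by $12\oplus\omega$ and $21\oplus\omega$ for any nonempty $\omega$ (Theorem \ref{thm:wilf}).

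We then consider permutations with exactly $r$ occurrences of a pattern.
Theorem \ref{thm:tail} gives a Chebyshev formula for every $m$, every $r$, and every pattern $\omega\oplus\iota_j$ with $|\omega|\ge\max(e,1)$ and $j\ge1$.
From it we deduce (Theorem \ref{thm:213}) that the permutations in $\fS(1243,2143)$ with exactly $r\ge1$ occurrences of $213\ldots k$ have generating function
$$\sum_{\ell=1}^r c_{r,\ell}(x)(1-x)^{\ell+1}\frac{U_{k-3}(t_1)^{\ell-1}}{U_{k-1}(t_1)^{\ell+1}},$$
for explicit polynomials $c_{r,\ell}$.
This solves Problem 5 of \cite{EM}.

Problem 2 of \cite{EM} asks for a recursive method which handles an arbitrary additional pattern.
In Theorem \ref{thm:all} we give one for every $m$.
It shows that the generating function is always algebraic, and that it is rational when the additional pattern avoids 132.
We prove the converse of the last statement only in part, and we list the remaining question among the open problems in the final section.

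\section{A Product and a Bijection for $\fS(T_m)$}

In this section we extend the product of \cite[Section 3]{EM} to $\fS(T_m)$; Egge and Mansour remark there that such an extension exists.
We then use it to pass from permutations to paths.

Let $\cC$ be the set of $\pi\in\fS(T_m)$ with $|\pi|\ge e$.
Note that $\pi$ contains a pattern in $T_m$ exactly when it has an inversion such that at least $e+1$ dots lie below and to the left of both of its dots.
We call such an inversion {\it heavy}.

\begin{definition}
The {\em head} of a permutation $\pi$ of length at least $e$ is the set of its first $e$ dots, and its {\em foot} is the set of its lowest $e$ dots.
Their types are $\hd(\pi)$ and $\ft(\pi)$.
If $\ft(\pi_1)=\hd(\pi_2)$, then $\pi_1\circ\pi_2$ is obtained by identifying the foot of $\pi_1$ with the head of $\pi_2$, and placing all other dots of $\pi_1$ above and to the left of all other dots of $\pi_2$.
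\end{definition}

Thus the first $|\pi_1|$ dots of $\pi_1\circ\pi_2$ have type $\pi_1$, the lowest $|\pi_2|$ dots have type $\pi_2$, and these two sets share exactly $e$ dots.
These properties characterize the product.
Its head is that of $\pi_1$, and its foot is that of $\pi_2$.

\begin{example}
If $e=2$ then $3124\circ2431=524631$.
If $e=0$ then $\circ$ is the skew sum.
If $e=1$ then $(\pi_1\oplus1)\circ\pi_2$ is the product $\pi_1*\pi_2$ of {\rm\cite{EM}}.
\end{example}

\begin{definition}
A {\em link} is a permutation of length $e+1$ which does not end with its largest entry.
For $\alpha,\beta\in\fS_e$ we write $\alpha\to\beta$ if some link $\gamma$ has $\hd(\gamma)=\alpha$ and $\ft(\gamma)=\beta$.
We write $M$ for the $0$--$1$ matrix of this relation.
\end{definition}

There are no links when $e=0$.
For $e\ge1$, let $\beta^-$ be the type of $\beta$ with its last dot deleted.
Then $\alpha\to\beta$ if and only if deleting the highest dot of $\alpha$ gives $\beta^-$.
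In that case the link is unique: it is obtained from $\beta$ by inserting a new largest entry in the position which the largest entry occupies in $\alpha$.
In particular, every row of $M$ has $e$ ones.

\begin{proposition}\label{prop:dec}
Every $\pi\in\cC$ with $|\pi|>e$ can be written in exactly one way as
$$\gamma\circ\pi_2\qquad\hbox{or}\qquad(\pi_1\oplus1)\circ\pi_2,$$
where $\gamma$ is a link and $\pi_1,\pi_2\in\cC$.
Conversely, every such product which is defined lies in $\cC$.
\end{proposition}

\begin{proof}
Let $n=|\pi|$ and $\pi(p)=n$.
If $p\le e$, then the first $e+1$ dots form a link and share $e$ dots with the lowest $n-1$ dots.
So $\pi$ has the first form.

Suppose $p>e$.
A dot to the right of position $p$ forms an inversion with $(p,n)$ which is not heavy, so it lies above at most $e$ of the first $p$ dots.
Its value is therefore at most $n-p+e$.
Hence the first $p$ dots share exactly $e$ dots with the lowest $n-p+e$ dots, and $\pi$ has the second form.
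In the first form $p\le e$, and in the second $p=|\pi_1|+1>e$.
So $p$ determines the form and the lengths of the factors, and hence the factors.

For the converse, links and the permutations $\pi_1\oplus1$ lie in $\cC$, so it suffices to show that $\cC$ is closed under $\circ$.
Suppose a product has a heavy inversion, with upper dot $b$ and lower dot $a$, and let $Z$ be a set of $e+1$ dots below and to the left of both.
If $a$ is in the first factor, then so are $b$ and $Z$.
If $b$ is in the second factor, then so are $a$ and $Z$.
Both cases are impossible, so $b$ is in the first factor and $a$ is in the second.
But then $Z$ lies in both factors, which share only $e$ dots.
\end{proof}

A {\it Schr\"oder path} is a word in the steps $N$, $E$, $D$, which change the height by $1$, $-1$, $0$ respectively.
It starts and ends at height 0 and never goes below 0.
Its {\it semilength} $|P|$ is the number of steps equal to $N$ or $D$.

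\begin{definition}
A {\em labelled path} is a Schr\"oder path with an element of $\fS_e$ at each vertex, such that $N$ and $E$ steps preserve the label, and each $D$ step goes from a label $\alpha$ to a label $\beta$ with $\alpha\to\beta$.
If $P$ has no steps, let $\varphi(P)$ be its label.
Otherwise let
$$\varphi(DP_2)=\gamma\circ\varphi(P_2),\qquad
\varphi(NP_1EP_2)=(\varphi(P_1)\oplus1)\circ\varphi(P_2),$$
where $\gamma$ is the link of the initial $D$ step, and the displayed $E$ is the first return to height $0$.
\end{definition}

Proposition \ref{prop:dec} and induction give the following.

\begin{corollary}\label{cor:bij}
The map $\varphi$ is a bijection from labelled paths to $\cC$.
We have $|\varphi(P)|=|P|+e$, and the first and last labels of $P$ are $\hd(\varphi(P))$ and $\ft(\varphi(P))$.
\end{corollary}

\section{The Continued Fractions}

In this section we read the increasing subsequences of $\varphi(P)$ from $P$.
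Set $p_\pi(u)=1+\sum_{k\ge1}\tau_k(\pi)u^k$.

\begin{lemma}\label{lem:inc}
Let $\pi=\varphi(P)$.
\begin{enumerate}
\item[(i)] The polynomial $p_\pi-p_{\hd(\pi)}$ is a sum over the $N$ and $D$ steps of $P$.
An $N$ step which starts at height $h$ with label $\alpha$ contributes $u(1+u)^hp_\alpha$.
A $D$ step at height $h$ which ends with label $\beta$ contributes $(1+u)^h(p_\beta-p_{\beta^-})$.
\item[(ii)] $\lis(\pi)$ is the maximum of $h+\lis(\alpha)$ over the vertices of $P$, where $h$ is the height and $\alpha$ is the label.
\end{enumerate}
\end{lemma}

\begin{proof}
An increasing subsequence of $\pi_1\circ\pi_2$ cannot contain unshared dots of both factors.
Similarly, an increasing subsequence of a link $\gamma$ from $\alpha$ to $\beta$ cannot contain both the highest dot and the last dot.
Therefore
$$p_{\pi_1\circ\pi_2}=p_{\pi_1}+p_{\pi_2}-p_{\hd(\pi_2)},\qquad
p_\gamma=p_\alpha+p_\beta-p_{\beta^-},\qquad
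p_{\pi\oplus1}=(1+u)p_\pi.$$
It follows that $J(\pi)=p_\pi-p_{\hd(\pi)}$ is additive under $\circ$, that $J(\gamma)=p_\beta-p_{\beta^-}$, and that $J(\pi\oplus1)=(1+u)J(\pi)+up_{\hd(\pi)}$.
This gives (i) by induction.
The same observations show that $\lis(\pi_1\circ\pi_2)=\max(\lis\pi_1,\lis\pi_2)$, that $\lis(\gamma)=\max(\lis\alpha,\lis\beta)$, and that $\lis(\pi\oplus1)=\lis(\pi)+1$.
This gives (ii) by induction.
\end{proof}

For a polynomial $g=\sum_k g_ku^k$ write $\mathbf x^g=\prod_{k\ge1}x_k^{g_k}$.
Define matrices indexed by $\fS_e$ by
$$(N_h)_{\alpha\beta}=\delta_{\alpha\beta}\,\mathbf x^{u(1+u)^hp_\alpha},\qquad
(D_h)_{\alpha\beta}=M_{\alpha\beta}\,\mathbf x^{(1+u)^h(p_\beta-p_{\beta^-})},$$
with $D_h=0$ if $e=0$.
Let $\mathbf v$ be the row vector with entries $\mathbf x^{p_\alpha}$, and let $\one$ be the column vector of ones.

\begin{theorem}\label{thm:cf}
For every $m\ge3$,
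$$\sum_{\pi\in\cC}\prod_{k\ge1}x_k^{\tau_k(\pi)}
=\mathbf v\Bigl(I-D_0-N_0\bigl(I-D_1-N_1(I-D_2-\cdots)^{-1}\bigr)^{-1}\Bigr)^{-1}\one.$$
\end{theorem}

\begin{proof}
We use the first-return argument of Flajolet \cite{F}.
Give $N$ and $D$ steps the weights recorded in $N_h$ and $D_h$, and give $E$ steps weight 1.
Let $(G_h)_{\alpha\beta}$ be the total weight of the labelled paths from $\alpha$ to $\beta$, after they have been raised by $h$ units.
Then $G_h=I+D_hG_h+N_hG_{h+1}G_h$, so $G_h=(I-D_h-N_hG_{h+1})^{-1}$.
All entries of $N_h$ and $D_h$ are divisible by $x_1$, so iterating this identity gives a continued fraction which converges to $G_0$ as a series in $x_1$.
By Corollary \ref{cor:bij} and Lemma \ref{lem:inc}(i), the required sum is $\mathbf vG_0\one$.
\end{proof}

When $e=0$ this is \cite[Theorem 1]{BCS}.
When $e=1$ we have $\mathbf v=x_1$, $D_h=\mathbf x^{u(1+u)^h}$ and $N_h=D_{h+1}$, and we recover (\ref{eq:EMcf}).

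\section{Generating Functions Involving Chebyshev Determinants}

In this section we prove our main result.
For partitions $\lambda$ and $\rho$ of $e$, let $\chi^\lambda(\rho)$ be the value of the irreducible character $\chi^\lambda$ of $\fS_e$ at cycle type $\rho$.
Let $f^\lambda=\chi^\lambda(1^e)$, which is the number of standard tableaux of shape $\lambda$.
The empty partition has $\lambda_1=0$.

\begin{theorem}\label{thm:main}
Fix $m\ge3$ and $k\ge2$, and set $k_\lambda=\max(k-\lambda_1,0)$.
Let
$$\Delta=\det\bigl(\chi^\lambda(\rho)\,U_{k_\lambda}(t_{\fix\rho})\bigr)_{\lambda,\rho\vdash e},$$
and let $\Delta'$ be the determinant obtained by replacing $U_{k_\lambda}$ with $U_{k_\lambda-1}$ in the column $\rho=(1^e)$.
Then $\Delta\ne0$ and
$$\sum_{n\ge e}|\fS_n(T_m,12\ldots k)|x^n=\sum_{n\ge e}|\fS_n(T_m,213\ldots k)|x^n=e!\,x^{e-\frac12}\frac{\Delta'}{\Delta}.$$
\end{theorem}

\begin{example}
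Let $m=5$, and write $a_i=U_i(t_2)$ and $b_i=U_i(t_0)$.
The series in Theorem \ref{thm:main} is
$$2x^{3/2}\,\frac{a_{k-3}b_{k-1}+a_{k-2}b_{k-2}}{a_{k-2}b_{k-1}+a_{k-1}b_{k-2}}.$$
For $k=4$ this equals
$$\frac{x^2(2-10x+13x^2-4x^3)}{(1-x)(1-2x)(1-5x+2x^2)}=2x^2+6x^3+23x^4+98x^5+435x^6+\cdots.$$
\end{example}

Our proof uses Fomin's growth diagrams.
A {\it Ferrers board} is a finite set of cells $(a,b)$ with $a,b\ge1$ which is closed under moving left and down.
A {\it full placement} on it is a set of dots with exactly one in each row and each column.
We traverse the upper right boundary of a board from top left to bottom right.

\begin{theorem}[see {\cite[Theorems 1 and 2]{K2}}]\label{thm:growth}
The full placements on a Ferrers board are in bijection with the assignments of partitions to the lattice points of its upper right boundary which begin and end with $\emptyset$, add one box at each step to the right, and remove one box at each step down.
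The first row and first column of the partition at a point have the lengths of the longest increasing and the longest decreasing subsequence, respectively, among the dots below and to the left of that point.
\end{theorem}

This lets us replace the labels in $\fS_e$ by partitions of $e$.
For $\lambda,\mu\vdash e$, let $A_{\lambda\mu}$ be the number of partitions of $e-1$ contained in both $\lambda$ and $\mu$.

\begin{lemma}\label{lem:lump}
For any integers $c_0,\ldots,c_s$, the number of sequences $\alpha_0\to\alpha_1\to\cdots\to\alpha_s$ in $\fS_e$ with $\lis(\alpha_i)\le c_i$ for all $i$ is
$$\sum f^{\lambda^0}A_{\lambda^0\lambda^1}\cdots A_{\lambda^{s-1}\lambda^s}f^{\lambda^s},$$
summed over all $\lambda^0,\ldots,\lambda^s\vdash e$ with $\lambda^i_1\le c_i$ for all $i$.
\end{lemma}

\begin{proof}
The case $e=0$ is trivial, so let $e\ge1$ and $n=e+s$.
Consider the board of cells $(a,b)$ with $a,b\le n$ and $a+b\le n+e$.
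Its boundary consists of $e$ steps right, then $s$ repetitions of a step down and a step right, then $e$ steps down.

Fix a full placement.
For $0\le i\le s$ let $Q_i$ be the rectangle $[1,e+i]\times[1,n-i]$.
Every cell of the board is in the first $e+i$ columns or the lowest $n-i$ rows, so $Q_i$ contains $(e+i)+(n-i)-n=e$ dots.
Let $\alpha_i$ be their type.
In passing from $Q_{i-1}$ to $Q_i$ we lose the highest dot, which is in row $n-i+1$, and gain a last dot in column $e+i$.
So $\alpha_{i-1}\to\alpha_i$.

The sequence $(\alpha_i)$ determines the placement.
Indeed, $\alpha_{i-1}$ and the columns occupied in $Q_{i-1}$ determine the dot in row $n-i+1$ and the columns occupied in $Q_i$, and at the end $\alpha_s$ determines the lowest $e$ rows.
There are $e!\,e^s$ sequences.
Filling the columns from right to left shows that there are also $e!\,e^s$ placements, so we have a bijection.

Now apply Theorem \ref{thm:growth}.
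The partition $\lambda^i$ at the upper right corner of $Q_i$ has size $e$ and first part $\lis(\alpha_i)$.
Given the $\lambda^i$, the product in the statement counts the choices for the other partitions on the boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $12\ldots k$]
Put $z=\sqrt x$ and
$$\Omega=\{(h,\lambda):h\ge0,\ \lambda\vdash e,\ h+\lambda_1\le k-1\}.$$
Consider walks in $\Omega$ with steps $(h,\lambda)\mapsto(h\pm1,\lambda)$ of weight $z$ and steps $(h,\lambda)\mapsto(h,\mu)$ of weight $xA_{\lambda\mu}$.
Let $v(h,\lambda)$ be the total weight of the walks from $(h,\lambda)$ to states of the form $(0,\mu)$, where a walk ending at $(0,\mu)$ has an extra factor $f^\mu$.
Set $v=0$ outside $\Omega$.

By Lemma \ref{lem:inc}(ii), $\varphi(P)$ avoids $12\ldots k$ if and only if $h+\lis(\alpha)\le k-1$ at every vertex of $P$.
Fix an unlabelled Schr\"oder path with $s$ steps $D$, and cut it at these steps into $s+1$ pieces.
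Apply Lemma \ref{lem:lump}, taking $c_i$ to be $k-1$ minus the greatest height in the $i$th piece.
Summing over all paths gives
\begin{equation}\label{eq:walk}
\sum_{n\ge e}|\fS_n(T_m,12\ldots k)|x^n=x^e\sum_{\lambda\vdash e}f^\lambda v(0,\lambda).
\end{equation}
For $(h,\lambda)\in\Omega$, considering the first step of a walk gives
\begin{equation}\label{eq:sys}
v(h,\lambda)=\delta_{h0}f^\lambda+zv(h+1,\lambda)+zv(h-1,\lambda)+x\sum_\mu A_{\lambda\mu}v(h,\mu).
\end{equation}
The matrix of this finite system is the identity modulo $z$, so it has a unique solution over $\mathbb Q(z)$.

Restricting $\chi^\lambda$ to $\fS_{e-1}$ and inducing back gives $\sum_\mu A_{\lambda\mu}\chi^\mu$, by the branching rule.
The same operation multiplies any character by the number of fixed points.
So we have the well-known relation (compare \cite{S})
$$\sum_\mu A_{\lambda\mu}\chi^\mu(\rho)=(\fix\rho)\,\chi^\lambda(\rho),$$
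which is trivially true when $e=0$.
We also have $(1-ax)U_h(t_a)=zU_{h+1}(t_a)+zU_{h-1}(t_a)$ for $h\ge0$.
Hence, for any constants $c_\rho\in\mathbb Q(z)$, the function
$$w(h,\lambda)=\sum_{\rho\vdash e}c_\rho\chi^\lambda(\rho)U_h(t_{\fix\rho})-z^{-1}f^\lambda U_{h-1}(t_e)\qquad(h\ge0),$$
extended by $w(-1,\lambda)=0$, satisfies (\ref{eq:sys}) for {\it all} $h\ge0$ and all $\lambda$.
The last term of $w$ accounts for $\delta_{h0}f^\lambda$.

We choose the $c_\rho$ so that
\begin{equation}\label{eq:bc}
w(k_\lambda,\lambda)=0\qquad\hbox{for all }\lambda\vdash e.
\end{equation}
This is a square linear system with determinant $\Delta$.
Each $z^hU_h(t_a)$ with $h\ge0$ is a polynomial in $x$ with constant term 1.
So multiplying row $\lambda$ by $z^{k_\lambda}$ and setting $x=0$ gives the character table, which is nonsingular.
Thus $\Delta\ne0$, and Cramer's rule gives $c_{(1^e)}=z^{-1}\Delta'/\Delta$.

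Let $(h,\lambda)\in\Omega$.
If $A_{\lambda\mu}\ne0$ then $\mu_1\le\lambda_1+1$.
So every state $(h',\mu)\notin\Omega$ with $h'\ge0$ which occurs in (\ref{eq:sys}) has $h'+\mu_1=k$, that is, $h'=k_\mu$.
By (\ref{eq:bc}), $w$ vanishes at all these states.
By uniqueness, $w=v$ on $\Omega$.
If $(0,\lambda)\notin\Omega$ then $k_\lambda=0$, so $w(0,\lambda)=0=v(0,\lambda)$ in this case too.
Orthogonality of the columns of the character table now gives
$$\sum_\lambda f^\lambda v(0,\lambda)=\sum_\rho c_\rho\sum_\lambda f^\lambda\chi^\lambda(\rho)=e!\,c_{(1^e)}.$$
Substituting in (\ref{eq:walk}) completes the proof.
\end{proof}

It remains to treat $213\ldots k$.
We use the rearrangement of dots inside a Ferrers board which underlies the Wilf-equivalences of Babson and West \cite{BW} and of Backelin, West and Xin \cite{BWX}.
The new point is that it preserves avoidance of $T_m$.

\begin{theorem}\label{thm:wilf}
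For every $m\ge3$, every nonempty permutation $\omega$ and every $n$,
$$|\fS_n(T_m,12\oplus\omega)|=|\fS_n(T_m,21\oplus\omega)|.$$
\end{theorem}

\begin{proof}
For $\pi\in\fS_n$, let $\Gamma=\Gamma(\pi)$ be the set of cells which have an occurrence of $\omega$ strictly above and to their right.
This is a Ferrers board.
Suppose $\pi'\in\fS_n$ has exactly the same dots as $\pi$ outside $\Gamma$.
We claim that $\Gamma(\pi')=\Gamma$.
Given $c\in\Gamma$, choose an occurrence of $\omega$ in $\pi$, above and to the right of $c$, which starts as far to the right as possible.
None of its dots is in $\Gamma$, so it is also an occurrence in $\pi'$, and $c\in\Gamma(\pi')$.
If $c\notin\Gamma$, then $\pi$ and $\pi'$ agree above and to the right of $c$, so $c\notin\Gamma(\pi')$.
This proves the claim.

Thus $\fS_n$ splits into classes, each determined by a board $\Gamma$ and the dots outside it.
The members of a class correspond to the full placements on the board obtained from $\Gamma$ by deleting the rows and columns of the outside dots.
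A member avoids $12\oplus\omega$ if and only if no rectangle in this board contains an occurrence of 12, and similarly for 21.
In Theorem \ref{thm:growth} exactly one assignment consists of single columns, and exactly one consists of single rows.
So each class has exactly one member avoiding $12\oplus\omega$ and exactly one avoiding $21\oplus\omega$.
Let $\pi$ be either of these and let $\pi'$ be the other.
It suffices to show that if $\pi$ has a heavy inversion, then so does $\pi'$.

The {\it corner} of an inversion is the cell in the column of its upper dot and the row of its lower dot.
The inversion is heavy when at least $e+1$ dots lie strictly below and to the left of its corner.
Choose a heavy inversion of $\pi$, with upper dot $b$ and lower dot $a$, whose corner $c=(i,j)$ maximizes $i+j$.

Suppose $c\in\Gamma$, and let $y$ be any dot of an occurrence of $\omega$ strictly above and to the right of $c$.
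If $y$ were lower than $b$, then $b$ and $y$ would form a heavy inversion with corner directly above $c$.
If $y$ were to the left of $a$, then $y$ and $a$ would form a heavy inversion with corner directly to the right of $c$.
Both contradict the choice of $c$, so the whole occurrence lies above and to the right of both $a$ and $b$.
Hence $\pi$ contains $21\oplus\omega$.
Using $b$ and a dot below and to the left of $c$, we see that $\pi$ also contains $12\oplus\omega$.
This contradicts the choice of $\pi$.

Therefore $c\notin\Gamma$, and $\pi$ and $\pi'$ have the same dots weakly above and to the right of $c$.
These include $a$ and $b$.
If there are $g$ such dots, then by inclusion-exclusion each of $\pi$ and $\pi'$ has $i+j-2-n+g$ dots strictly below and to the left of $c$.
So the inversion is heavy in $\pi'$ as well.
\end{proof}

Taking $\omega=\iota_{k-2}$ proves (\ref{eq:conj}) for $k\ge3$, and the cases $k\le2$ are trivial.
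This establishes Reifegerste's conjecture and completes the proof of Theorem \ref{thm:main}.

\section{Permutations in $\fS(T_m)$ Which Contain Another Pattern}\label{sec:contain}

In this section we count permutations with exactly $r$ occurrences of $\omega\oplus\iota_j$, where $|\omega|\ge\max(e,1)$ and $j\ge1$.
This includes $12\ldots k$ and $213\ldots k$ for all $k>\max(e,2)$.

Define matrix polynomials by $P_{-1}=0$, $P_0=I$ and $P_{i+1}=(I-xM)P_i-xP_{i-1}$, so that
$$P_i=x^{i/2}\,U_i\!\left(\frac{I-xM}{2\sqrt x}\right).$$
The next lemma shows that each entry of $P_i$ is a linear combination of $x^{i/2}U_i(t_0),\ldots,x^{i/2}U_i(t_e)$, with rational coefficients which do not depend on $i$.

\begin{lemma}\label{lem:eig}
We have $M(M-I)\cdots(M-eI)=0$.
\end{lemma}

\begin{proof}
Write $M=M_e$, and note that $M_0=0$.
For $e\ge1$, let $V$ be the matrix of the map $\fS_e\to\fS_{e-1}$ which deletes the highest dot, and let $Z_{\xi\beta}=\delta_{\xi,\beta^-}$.
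Then $M_e=VZ$.
Separating the $\beta\in\fS_e$ which end with their largest entry from the others gives $ZV=I+M_{e-1}$.
So for any polynomial $g$ we have $M_e\,g(M_e-I)=Vg(M_{e-1})Z$, and the result follows by induction.
\end{proof}

\begin{definition}\label{def:B}
Let $K_i(\pi)$ be the number of occurrences of $\omega\oplus\iota_i$ in $\pi$.
For $s\ge0$, let $B_s$ be the matrix whose $(\alpha,\beta)$ entry is $\sum x^{|\pi|-e}$, summed over all $\pi\in\cC$ with
$$\hd(\pi)=\alpha,\qquad\ft(\pi)=\beta,\qquad\sum_{i=0}^j\binom jiK_i(\pi)=s.$$
\end{definition}

If $\pi$ contains $\omega\oplus1$, then the last sum exceeds $j$.
So for $s\le j$ the matrix $B_s$ does not depend on $j$: it counts the permutations which avoid $\omega\oplus1$ and have exactly $s$ occurrences of $\omega$.
For $r\le j$, therefore, the following formula depends on $j$ only through a power of $x$ and the Chebyshev polynomials.

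\begin{theorem}\label{thm:tail}
Let $F_r=\sum x^{|\pi|}$, summed over all $\pi\in\cC$ with exactly $r$ occurrences of $\omega\oplus\iota_j$.
Set $Y=P_j-xB_0P_{j-1}$ and $\tilde Y=P_j-xP_{j-1}B_0$.
Then
$$F_0=x^e\,\one^TY^{-1}(P_{j-1}-xB_0P_{j-2})\one,$$
and for $r\ge1$,
$$F_r=\sum_{\ell=1}^r x^{e+j+\ell-1}\!\!\sum_{\substack{s_1+\cdots+s_\ell=r\\ s_1,\ldots,s_\ell\ge1}}\!\!
\one^TY^{-1}B_{s_1}\bigl(P_{j-1}Y^{-1}B_{s_2}\bigr)\cdots\bigl(P_{j-1}Y^{-1}B_{s_\ell}\bigr)\tilde Y^{-1}\one.$$
\end{theorem}

\begin{proof}
Let $i\ge1$.
The pattern $\omega\oplus\iota_i$ has length greater than $e$ and ends with its largest entry, so $K_i$ vanishes on $\fS_e$ and on links.
An occurrence in $\pi_1\circ\pi_2$ lies entirely in any factor which contains its last dot, and it is too long to lie in both factors.
So $K_i$ is additive under $\circ$.
Also $K_i(\pi\oplus1)=K_i(\pi)+K_{i-1}(\pi)$.

Set $W_h=\sum_{i=0}^j\binom h{j-i}K_i$.
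Then $W_0=K_j$, and $W_j$ is the statistic in Definition \ref{def:B}.
For $h<j$ the term $K_0$ is absent.
So $W_h$ is additive and vanishes on $\fS_e$ and on links, and Pascal's rule gives $W_h(\pi\oplus1)=W_{h+1}(\pi)$.
Let $H_h$ be the matrix which counts $\pi\in\cC$ by head and foot, with weight $x^{|\pi|-e}q^{W_h(\pi)}$.
By Proposition \ref{prop:dec},
$$H_h=(I-xM-xH_{h+1})^{-1}\quad(0\le h<j),\qquad H_j=B:=\sum_{s\ge0}B_sq^s.$$

Put $X_i=P_i-xBP_{i-1}$.
Then $X_0=I$, $X_1=I-xM-xB$, and $X_{i+1}=X_i(I-xM)-xX_{i-1}$ for $i\ge1$.
By induction, $H_{j-i}=X_i^{-1}X_{i-1}$ for $1\le i\le j$.
In particular $H_0=X_j^{-1}X_{j-1}$.
Since $\sum_rF_rq^r=x^e\one^TH_0\one$, setting $q=0$ gives $F_0$.

Now let $B'=B-B_0$ and $Y'=P_{j-1}-xB_0P_{j-2}$, so that $X_j=Y-xB'P_{j-1}$ and $X_{j-1}=Y'-xB'P_{j-2}$.
The $P_i$ commute with one another, so $\tilde YP_{j-1}=P_{j-1}Y$.
Their recurrence gives $P_{j-1}^2-P_jP_{j-2}=x^{j-1}I$.
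Hence
\begin{align*}
H_0-Y^{-1}Y'&=xX_j^{-1}B'\bigl(P_{j-1}Y^{-1}Y'-P_{j-2}\bigr)\\
&=xX_j^{-1}B'\tilde Y^{-1}\bigl(P_{j-1}Y'-\tilde YP_{j-2}\bigr)
=x^jX_j^{-1}B'\tilde Y^{-1}.
\end{align*}
Finally, expand $X_j^{-1}=\sum_{\ell\ge1}Y^{-1}(xB'P_{j-1}Y^{-1})^{\ell-1}$ and take the coefficient of $q^r$.
\end{proof}

We now make this explicit for the class $\fS(1243,2143)$ and the pattern $213\ldots k$.
Here $e=1$, so the labels on paths can be ignored.

\begin{definition}
The {\em sections} of a Schr\"oder path $P$ are $P$ itself and, for each $N$ step, the subpath strictly between that step and its matching $E$ step.
Let $\hgt(Q)$ be the height at which a section $Q$ starts.
Cut $Q$ at each return to this height.
If the pieces have semilengths $a_1,\ldots,a_p$, and $d$ of them are single $D$ steps, set $\varepsilon(Q)=d+\sum_{i<i'}a_ia_{i'}$.
Finally, set
$$w_k(P)=\sum_Q\binom{k-2+\hgt(Q)}{k-2}\varepsilon(Q),$$
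summed over the sections of $P$.
\end{definition}

\begin{theorem}\label{thm:213}
Fix $k\ge3$ and $r\ge1$.
For $s\ge1$ let $b_s(x)=\sum x^{|P|}$, summed over the Schr\"oder paths with $w_k(P)=s$.
Then $b_s$ is a polynomial of degree at most $s+1$.
The permutations in $\fS(1243,2143)$ with exactly $r$ occurrences of $213\ldots k$ have generating function
$$\sum_{\ell=1}^r(1-x)^{\ell+1}\frac{U_{k-3}(t_1)^{\ell-1}}{U_{k-1}(t_1)^{\ell+1}}
\sum_{\substack{s_1+\cdots+s_\ell=r\\ s_1,\ldots,s_\ell\ge1}}b_{s_1}(x)\cdots b_{s_\ell}(x).$$
\end{theorem}

\begin{proof}
Take $e=1$, $\omega=21$ and $j=k-2$, and define $W_h$ for all $h\ge0$ as in the proof of Theorem \ref{thm:tail}.
Now $K_0$ counts inversions, so $K_0(\pi\oplus1)=K_0(\pi)$, and $W_h(\pi\oplus1)=W_{h+1}(\pi)$ holds for every $h$.
The only link is 21, which has one inversion, and
$$K_0(\pi_1\circ\pi_2)=K_0(\pi_1)+K_0(\pi_2)+(|\pi_1|-1)(|\pi_2|-1).$$
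Since the other $K_i$ are additive, we obtain
$$W_h(\varphi(P))=\binom hj\varepsilon(P)+\sum W_{h+1}(\varphi(Q)),$$
where the sum is over the pieces of $P$ of the form $NQE$.
By induction $W_j(\varphi(P))=w_k(P)$, so $B_s=b_s$ for $s\ge1$.

Only the increasing permutations avoid 21, so $B_0=1/(1-x)$ and $Y=\tilde Y=P_{j+1}/(1-x)$.
Substituting these values and $P_i=x^{i/2}U_i(t_1)$ in Theorem \ref{thm:tail} gives the stated formula, as the powers of $x$ cancel.

To bound the degree, suppose $w_k(P)=s\ge1$.
Let $Q$ be a section of least height $h$ with $\varepsilon(Q)>0$.
A nonempty section with $\varepsilon=0$ is a single piece starting with $N$, so $P=N^hQE^h$.
The definition of $\varepsilon$ gives $|Q|\le\varepsilon(Q)+1$, and since $k\ge3$ we have $s\ge(h+1)\varepsilon(Q)$.
Hence $|P|\le h+\varepsilon(Q)+1\le s+1$.
\end{proof}

\begin{example}
The paths with $w_k=1$ are $D$ and $NENE$, so $b_1=x+x^2$, and for $r=1$ we recover {\rm\cite[Proposition 8.4]{EM}}.
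The paths with $w_k=2$ are $DNE$, $NED$, $NENNEE$ and $NNEENE$, together with $NDE$ and $NNENEE$ when $k=3$.
So for $r=2$ the generating function is
$$(2+\delta_{k3})\frac{x^2(1+x)(1-x)^2}{U_{k-1}(t_1)^2}+\frac{x^2(1+x)^2(1-x)^3\,U_{k-3}(t_1)}{U_{k-1}(t_1)^3}.$$
\end{example}

\section{Permutations in $\fS(T_m)$ and Arbitrary Patterns}

Mansour and Vainshtein \cite[Theorem 2.1]{MV2} gave a recursion for the generating function of $\fS(132,\sigma)$, which shows that it is rational whenever $\sigma$ avoids 132.
Problem 2 of \cite{EM} asks for an analogue for $\fS(1243,2143,\sigma)$.
It suggests expressing the series for $\sigma=\pi_1*\pi_2$ and $\sigma=1\ominus\pi$ in terms of the series for the factors.

No relations of exactly that form exist.
The patterns 12 and 21 give the same series.
However, $1*12=132$ and $1*21=231$ give 14 and 12 permutations of length 4.
Likewise 312 and 321 give 28 and 25 permutations of length 5, by \cite[Section 7]{EM} and the symmetry $\pi\mapsto\pi^{-1}$.
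In this section we obtain a finite system of equations by recording more information.

\begin{theorem}\label{thm:all}
Fix $m\ge3$, nonempty patterns $\sigma_1,\ldots,\sigma_p$, and integers $r_1,\ldots,r_p\ge0$.
Let $F(x)$ count, by length, the permutations in $\fS(T_m)$ with exactly $r_i$ occurrences of $\sigma_i$ for each $i$.
\begin{enumerate}
\item[(i)] $F$ is algebraic, and it can be computed from the finite system (\ref{eq:prof}) below.
\item[(ii)] If some $\sigma_i$ avoids $132$, then $F$ is rational.
\end{enumerate}
\end{theorem}

The method is related to the query-complete sets of Brignall, Huczynska and Vatter \cite{BHV}, and for (ii) to the nonexpansive grammars of Baron and Kuich \cite{BK}.
Albert, Atkinson and Vatter \cite{AAV} proved a rationality theorem similar to (ii) for classes of separable permutations.

Let $L=\max|\sigma_i|$ and $r=\max r_i$.
Given $\pi\in\cC$, mark the dots of its head $1,\ldots,e$ and the dots of its foot $1',\ldots,e'$, both from left to right.
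A dot may receive two marks.
Every set of dots then has a {\it marked type}, which is its type together with the marks on its dots.

\begin{definition}
The {\em profile} of $\pi\in\cC$ consists of $\hd(\pi)$, $\ft(\pi)$ and, for each marked type of length at most $L$, the smaller of $r+1$ and the number of sets of dots with that marked type.
\end{definition}

There are finitely many profiles, and the profile of $\pi$ determines whether $\pi$ is counted by $F$.

\begin{lemma}\label{lem:prof}
The profile of $\pi\oplus1$ is determined by that of $\pi$.
The profile of $\pi_1\circ\pi_2$ is determined by those of $\pi_1$ and $\pi_2$.
\end{lemma}

\begin{proof}
Truncation at $r+1$ is compatible with sums and products of nonnegative integers.
The first statement follows because the new dot is unmarked and lies above and to the right of all the others.

A set of dots of $\pi_1\circ\pi_2$ is the same as a pair of sets $X_1\subseteq\pi_1$ and $X_2\subseteq\pi_2$ such that, for each $i$, the mark $i'$ appears in $X_1$ if and only if the mark $i$ appears in $X_2$.
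Its marked type is determined by those of $X_1$ and $X_2$.
Indeed, two dots in a common factor compare as they do there, any other two dots form an inversion, the unprimed marks come from $X_1$, and the primed marks come from $X_2$.
So each count for $\pi_1\circ\pi_2$ is a fixed sum of products of counts for $\pi_1$ and $\pi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We consider only profiles which actually occur.
By Proposition \ref{prop:dec} and Lemma \ref{lem:prof}, these can be generated from the profiles of the elements of $\fS_e$ in finitely many steps.
Let $y_\theta=\sum x^{|\pi|-e}$, summed over the $\pi\in\cC$ with profile $\theta$.
Then
\begin{equation}\label{eq:prof}
y_\theta=c_\theta+x\!\!\sum_{\gamma\circ\theta_2=\theta}\!\!y_{\theta_2}+x\!\!\sum_{(\theta_1\oplus1)\circ\theta_2=\theta}\!\!y_{\theta_1}y_{\theta_2},
\end{equation}
where $\gamma$ ranges over links and $c_\theta$ is the number of elements of $\fS_e$ with profile $\theta$.
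Up to a polynomial which accounts for lengths less than $e$, the series $F$ is a sum of some of the series $x^ey_\theta$.

(i) The system has the form $\mathbf y=\mathbf c+x\Phi(\mathbf y)$ with $\Phi$ polynomial, and its Jacobian matrix $I-x\Phi'(\mathbf y)$ is invertible.
Hence every derivation of $\mathbb Q(x,\mathbf y)$ over $\mathbb Q(x)$ is zero.
A finitely generated extension in characteristic 0 with this property is algebraic.

(ii) Let $\cA_\theta$ be the set of patterns which occur among the unmarked dots of at least one permutation with profile $\theta$.
Call $\theta$ {\it small} if $\cA_\theta$ does not contain all of $\fS(132)$.
If $\sigma_i$ avoids 132, then so does the skew sum of $r_i+1$ copies of $\sigma_i$.
So every profile which contributes to $F$ is small.

Draw an arrow from $\theta$ to $\theta'$ when $y_{\theta'}$ appears on the right side of (\ref{eq:prof}).
In both products of Proposition \ref{prop:dec}, the unmarked dots of $\pi_1$ and $\pi_2$ are unshared and remain unmarked.
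So each arrow gives an inclusion $\cA_{\theta'}\subseteq\cA_\theta$.
Thus arrows from small profiles lead to small profiles, and $\cA_\theta$ is constant on each strongly connected component.

Suppose the equation for $y_\theta$ has a term $y_{\theta_1}y_{\theta_2}$ with both $\theta_1$ and $\theta_2$ in the component of $\theta$.
The highest dot of $(\pi_1\oplus1)\circ\pi_2$ is also unmarked and unshared.
So for any $\xi_1,\xi_2\in\cA_\theta$ we have $(\xi_1\oplus1)\ominus\xi_2\in\cA_\theta$.
The empty permutation is in $\cA_\theta$, and this operation generates all of $\fS(132)$ from it.
So $\theta$ is not small.

Consequently the equations for a component of small profiles are linear in the unknowns of that component, with matrix equal to the identity modulo $x$.
Their coefficients are polynomials in $x$ and in the series belonging to the other components reachable from it.
By induction on the components, $y_\theta$ is rational for every small $\theta$.
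\end{proof}

The same proof shows that the matrices $B_s$ of Section \ref{sec:contain} have rational entries whenever $\omega$ avoids 132.
We close with two results which show that 132 is the right dividing line.

\begin{corollary}
For a finite set $R$ of nonempty patterns, the following are equivalent.
\begin{enumerate}
\item[(i)] Some pattern in $R$ avoids $132$.
\item[(ii)] For every finite set $R'\supseteq R$, the class $\fS(T_m,R')$ has a rational generating function.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:all} shows that (i) implies (ii).
If (i) fails, then $\fS(T_m,R,132)=\fS(132)$, which is counted by the Catalan numbers.
Their generating function is not rational.
\end{proof}

\begin{proposition}\label{prop:irr}
Let $R$ be a set of nonempty patterns, none of which ends with its largest entry or is a skew sum of two nonempty permutations.
Then the generating function $F$ of $\fS(T_m,R)$ is not rational.
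\end{proposition}

\begin{proof}
The patterns in $T_m$ also satisfy the hypothesis, so the class is closed under the injective operation $(\xi_1,\xi_2)\mapsto(\xi_1\oplus1)\ominus\xi_2$.
Thus $F\ge1+xF^2$ coefficientwise.
In particular $F$ is not a polynomial, and $F(x)\le1/x$ for every $x>0$ at which $F$ converges.
But a rational series with nonnegative coefficients which is not a polynomial tends to infinity as $x$ increases to its radius of convergence.
\end{proof}

\section{Open Problems}

The following questions remain.

\begin{enumerate}
\item
If $\sigma$ contains 132, must the generating function of $\fS(T_m,\sigma)$ be irrational?
This would be a full converse to Theorem \ref{thm:all}(ii) for avoidance of a single pattern.
Proposition \ref{prop:irr} covers the patterns which are not skew sums and do not end with their largest entry.
We have not settled the general case, even for $m=4$.

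\item
Theorem \ref{thm:tail} uses matrices indexed by $\fS_e$, while Theorem \ref{thm:main} needs only partitions of $e$.
Is there a formula in terms of characters for the permutations in $\fS(T_m)$ with exactly $r\ge1$ occurrences of $12\ldots k$?

\item
For which $\sigma$ and $\sigma'$ do $\fS(T_m,\sigma)$ and $\fS(T_m,\sigma')$ have the same generating function?
Theorem \ref{thm:wilf} gives one infinite family of such pairs.
\end{enumerate}

\end{document}
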